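\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newcommand{\EE}{\mbox{\bf E}\,}
\newcommand{\PP}{\mbox{\bf P}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\pa}{\partial}
\def\eps{\varepsilon}
\def\sem{\setminus}
\def\lin{\overline}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{The labyrinth dimension of Brownian motion\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the labyrinth dimension of the three-dimensional Brownian trace, which is the supremum of the Hausdorff dimensions of the Jordan arcs in it. The value is $2$, and it is attained. In fact, after a change on a set of times of arbitrarily small measure, Brownian motion becomes a simple curve that lies in the original trace. The main step is a linkage property: the union of finitely many pieces of the path contains disjoint arcs that join the two ends of each piece. We also show that every number between the percolation dimension and $2$ is the dimension of an arc joining the ends of the path.
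\end{abstract}

\section{Introduction}
The trace of a Brownian motion in $\R^d$, $d\ge 2$, has Hausdorff dimension $2$. It contains simple curves, and one may ask how large they can be. K.\ Burdzy \cite{B95} defined the \emph{labyrinth dimension} of a set to be the supremum of the Hausdorff dimensions of the Jordan arcs that it contains. He proved that for the planar Brownian trace this number is $2$. For $d\ge 4$ the path is itself simple, so the answer is again $2$. To our knowledge, the case $d=3$ has remained open.

One might expect a smaller value in dimension three. A typical time lies in loops of the path at many scales, and a curve that skips these loops loses a fixed fraction of the path at each scale. The trace also has many cut points, which leave little room for detours.

We show that the value is $2$ in this case too, and that a single Jordan arc can cover all but an arbitrarily small fraction of the trace. The reason is that large loops need not be skipped. Where two strands of the path meet, they can be pulled apart inside the trace.

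\subsection{Simple curves in the Brownian trace}
The best known simple curves in the trace come from loop-erasure. In the plane, D.\ Zhan \cite{Z} constructed a loop-erasure of Brownian motion that is an SLE$_2$ curve. Recently G.\ Cai \cite{C} found SLE$_\kappa$-type curves in the planar trace for all $\kappa\in[2,8/3]$.

In dimension three, G.\ Kozma \cite{K} proved that loop-erased random walk has a scaling limit. A.\ Sapozhnikov and D.\ Shiraishi \cite{SS} showed that this limit is a simple curve, and that it can be coupled so as to lie in a Brownian trace. Its dimension is the growth exponent $\beta$ of loop-erased random walk \cite{S19}. It is known that $\beta\le 5/3$ \cite{L99}, and Cai has recently proved $\beta\ge 3/2$ (see \cite[Section 1.3]{CLSX}). The number $\beta$ is the best earlier lower bound for the labyrinth dimension in $\R^3$ that we know of.

The opposite problem, to find the smallest dimension of a curve in the trace, is the percolation dimension problem of \cite{B90}. G.\ F.\ Lawler \cite{L96} used cut points to show that in $\R^3$ this dimension exceeds $1$. Shiraishi \cite{S26} has recently shown that, among the curves in the trace that join the two ends of a three-dimensional Brownian path, the smallest dimension is attained and is a.s.\ a constant. We denote this constant by $p_*$.

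\subsection{Main results}
Throughout the paper, $B(t)$, $t\ge 0$, is a standard Brownian motion in $\R^3$ started from $0$. We write $B[a,b]$ for the image of $[a,b]$.

\begin{Theorem}
Almost surely, for every $\eps>0$ there is a continuous one-to-one map $\Gamma:[0,1]\to B[0,1]$ such that $\Gamma(0)=B(0)$, $\Gamma(1)=B(1)$, and the set $\{t:\Gamma(t)\ne B(t)\}$ has Lebesgue measure less than $\eps$.
\end{Theorem}

We cannot have $\Gamma=B$ almost everywhere, because then $\Gamma=B$ by continuity, and $B$ has double points. Let $\mathcal H$ denote the Hausdorff measure with gauge $r^2\log\log(1/r)$. By \cite{CT}, there is a constant $c_0\in(0,\infty)$ such that for fixed $a<b$, a.s.\ $\mathcal H(B[a,b])=c_0(b-a)$.

\begin{Corollary}
Almost surely, for every $\eps>0$ the trace $B[0,1]$ contains a Jordan arc whose $\mathcal H$-measure is at least $(1-\eps)\mathcal H(B[0,1])$. In particular, the labyrinth dimension of $B[0,1]$ is $2$, and it is attained.
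\end{Corollary}

\begin{Corollary}
Almost surely, the Hausdorff dimensions of the Jordan arcs in $B[0,1]$ from $B(0)$ to $B(1)$ form exactly the interval $[p_*,2]$.
\end{Corollary}

The second main result is the tool behind the first. Call a time $t$ \emph{simple} if $B(s)\ne B(t)$ for all $s\ne t$.

\begin{Theorem}
Almost surely the following holds. Let $[a_j,b_j]$, $1\le j\le m$, be pairwise disjoint non-degenerate intervals whose end points are simple times. Then $\bigcup_jB[a_j,b_j]$ contains $m$ pairwise disjoint Jordan arcs, of which the $j$-th joins $B(a_j)$ to $B(b_j)$.
\end{Theorem}

The intervals may depend on the path, and the $j$-th arc may use points of the other pieces.

\subsection{Some comments about the proof}
Most of the time interval $[0,1]$ can be covered by short intervals whose images meet the rest of the path only at their two ends. Theorem 1.2 joins these images in their original order by disjoint arcs. Repeating this inside each short interval gives Theorem 1.1.

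To separate two pieces we use an idea from the theory of linkages in graphs, which goes back to H.\ A.\ Jung \cite{J} and to D.\ G.\ Larman and P.\ Mani \cite{LM}. One joins the terminals by disjoint paths to a copy of a complete graph, and then pairs them as desired inside that copy. The disjoint paths come from Menger's theorem for continua. It applies because no double point is a local cut point of the trace (Section 2). The complete graph is a small tetrahedron drawn by the two pieces. We show that such tetrahedra appear near \emph{every} double point. That proof is postponed to Section 5.

The passage from two pieces to many needs some care, since separating one pair may create intersections with a third piece. This is handled in Section 3, and the arc is built in Section 4. The result of \cite{S26} is used only in Corollary 1.2.

\section{Double points and isolated intervals}
\subsection{Some known facts}
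Let $D(z,r)$ be the open ball of radius $r$ about $z$. A continuum is a non-empty compact connected set. We use the following results. See \cite{MP} for the first two.

\medskip\noindent
(i) A.s.\ $|B(t)|\to\infty$, $B$ has no triple points, and every rational time is simple.

\medskip\noindent
(ii) A.s.\ $B[a,b]$ is non-polar for all $a<b$.

\medskip\noindent
(iii) A.s.\ there are uncountably many $t\in(0,1)$ with $B[0,t)\cap B(t,1]=\emptyset$. These are the cut times. They were found in \cite{B89}, and by \cite{L96} they form a set of positive dimension.

\medskip\noindent
(iv) Run $m+n$ independent Brownian motions until they exit $D(0,R)$. Consider the probability that the union of the first $m$ paths is disjoint from the union of the other $n$. Its supremum over starting points in $\lin{D(0,1)}$ is $R^{-\xi(m,n)+o(1)}$ as $R\to\infty$. We have $\xi(1,2)=\xi(2,1)=1$, see \cite{BL,L91}. By \cite{L98}, $n\mapsto\xi(m,n)$ extends to a non-decreasing and strictly concave function on $(0,\infty)$, which is therefore strictly increasing. Hence
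\begin{equation}
\xi:=\min\{\xi(1,3),\xi(2,2)\}>1.
\end{equation}

\subsection{Double points are not local cut points}
Suppose $B(s)=B(t)$, where $0<s<t$, and $0<\eta<\min\{s,(t-s)/2\}$. We call the images of the four open intervals $(s-\eta,s)$, $(s,s+\eta)$, $(t-\eta,t)$ and $(t,t+\eta)$ the $\eta$-\emph{arms} at this double point. The next lemma is a first moment estimate. Intersection exponents were used in a similar way in \cite{KM} to study exceptional double points.

\begin{Lemma}
Almost surely, for all such $s$, $t$ and $\eta$, the union of the four $\eta$-arms is connected.
\end{Lemma}
{\bf Proof.} Each arm is connected. If the union is not, then the arms fall into two non-empty groups whose unions are disjoint, and this remains true when $\eta$ is decreased. So we may fix a division of the arms into two groups, a rational $\eta>0$, and compact intervals $I,J\subset(\eta,\infty)$ with rational end points and $\min J-\max I>2\eta$. It suffices to show that a.s.\ there are no $s\in I$ and $t\in J$ such that $B(s)=B(t)$ and the two groups are disjoint.

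Fix a small $\theta>0$. For $0<h<\eta/4$, let $\rho=h^{1/2-\theta}$. Take $u,v\in h\Z$ such that $[u,u+h]$ meets $I$ and $[v,v+h]$ meets $J$. Consider the four paths
$$B(u-r),\quad B(u+h+r),\quad B(v-r),\quad B(v+h+r),\qquad 0<r\le\eta/2,$$
grouped in the same way as the arms. Let $A_{u,v}$ be the event that they all start within distance $2\rho$ of $B(u)$, and that the two groups are disjoint. If $s$ and $t$ as above exist, then by L\'evy's modulus of continuity, some $A_{u,v}$ occurs for every small $h$.

The increments of these four paths, and the increments of $B$ over $[u,u+h]$ and $[v,v+h]$, are independent. Given all of them, $B(v)-B(u)$ has a density bounded by a constant $C=C(\eta)$, because it includes the independent increment over $[u+h+\eta/2,v-\eta/2]$. Thus $\PP[A_{u,v}]\le C'\rho^3\pi_h$. Here $\pi_h$ is the supremum, over distinct starting points in $\lin{D(0,2\rho)}$, of the probability that the two groups formed by four independent Brownian motions stay disjoint up to time $\eta/2$.

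Except with probability $O(\exp(-ch^{-2\theta}))$, all four exit $D(0,h^\theta)$ by that time. So (iv) gives $\pi_h=O(h^{(1/2-2\theta)(\xi-\theta)})$. There are $O(h^{-2})$ pairs $(u,v)$, so
$$\sum_{u,v}\PP[A_{u,v}]=O\big(h^{-1/2-3\theta+(1/2-2\theta)(\xi-\theta)}\big).$$
By (2.1), this tends to $0$ with $h$ if $\theta$ is small enough. $\Box$

\subsection{Isolated intervals}
\begin{Definition}
An interval $[a,b]$, $0<a<b$, is called isolated if $a$ and $b$ are simple times, and $B[a,b]$ is disjoint from $B([0,\infty)\sem[a,b])$.
\end{Definition}

\begin{Lemma}
Almost surely, Lebesgue-almost every $t>0$ is an interior point of arbitrarily short isolated intervals.
\end{Lemma}
{\bf Proof.} Extend $B$ to a two-sided Brownian motion $W$. Define isolated intervals of $W$ in the same way, with $\R$ in place of $[0,\infty)$. By Fubini's theorem and the stationarity of increments, it suffices to show that a.s.\ $0$ is an interior point of arbitrarily short isolated intervals of $W$.

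Suppose $a$ is a cut time as in (iii). Then $W(a)\ne W(u)$ for every other $u\in[0,1]$. For $u\in\{0,1\}$ this follows from (i). For $u\in(0,1)$, equality would make one arm at $a$ disjoint from the other three, which contradicts Lemma 2.1.

The cut times accumulate at some time in $(0,1)$, at which $W$ differs from $W(0)$ and $W(1)$. So there is a deterministic closed ball $F$ such that, with positive probability, $W(0),W(1)\notin F$ and $W[a,b]\subset F$ for some cut times $a<b$. Given this, with positive probability both $W(-\infty,0]$ and $W[1,\infty)$ avoid $F$, and then $[a,b]$ is isolated. It follows that some rational time, and hence the time $0$, is interior to an isolated interval with positive probability.

Let $E_r$ be the event that $0$ is interior to an isolated interval contained in $(-r,r)$. These events increase with $r$, and by scaling they have the same probability. So $E=\bigcap_rE_r$ has positive probability. For every $u>0$, a.s.\ $W(0)$ has positive distance from $W(\R\sem(-u,u))$. Thus, up to a null set, $E$ depends only on the restriction of $W$ to $[-u,u]$. By Blumenthal's zero-one law, $\PP[E]=1$. $\Box$

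\section{Disjoint routes}
In this section we fix a path for which (i), Lemma 2.1, and Proposition 3.1 below hold. The arguments are then deterministic. We use the same symbol for a curve and its image.

\subsection{Routes}
A \emph{piece} is the restriction of $B$ to a non-degenerate compact interval, run forward or backward.

\begin{Definition}
A route $\alpha$ is a curve that is a concatenation of finitely many pieces with pairwise disjoint time intervals, and that visits each of its two end points only once. The union of these intervals is denoted by $T(\alpha)$. Two routes $\alpha$ and $\beta$ are called transversal if $T(\alpha)\cap T(\beta)=\emptyset$, and neither of them contains an end point of the other.
\end{Definition}

\begin{Lemma}
If $\alpha$ and $\beta$ are transversal routes and $x\in\alpha\cap\beta$, then $x=B(s)=B(t)$ for some $s\in\inn T(\alpha)$ and $t\in\inn T(\beta)$.
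\end{Lemma}
{\bf Proof.} Write $x=B(s)=B(t)$ with $s\in T(\alpha)$ and $t\in T(\beta)$. Suppose $s\in\pa T(\alpha)$. Since $x$ is not an end point of $\alpha$, two pieces of $\alpha$ are joined at $x$. So $x$ is visited at two times in $T(\alpha)$, and is a triple point. This is impossible. The same argument applies to $t$. $\Box$

\vskip 2mm
The next lemma is a form of loop-erasure in which short pieces play the role of vertices.

\begin{Lemma}
Let $T$ be a finite union of non-degenerate compact intervals, $C\subset B(T)$ a continuum, $p\ne q$ two points of $C$, and $\delta>0$. Then there are points $p=x_0,x_1,\dots,x_L=q$ and pieces $\gamma_1,\dots,\gamma_L$ with time intervals in $T$, such that\\
(a) $\gamma_l$ is a route from $x_{l-1}$ to $x_l$, has diameter less than $\delta$, and lies in the $\delta$-neighborhood of $C$;\\
(b) $\gamma_l\cap\gamma_{l+1}=\{x_l\}$, and $\gamma_k\cap\gamma_l=\emptyset$ if $|k-l|\ge2$;\\
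(c) $x_l\notin B([0,\infty)\sem T)$ for $0<l<L$; and\\
(d) the concatenation of $\gamma_1,\dots,\gamma_L$ is a route from $p$ to $q$.
\end{Lemma}
{\bf Proof.} Divide the components of $T$ at rational times into compact intervals whose images have diameter less than $\delta$. Keep those whose images meet $C$. Since $C$ is connected, there is a sequence $I_1,\dots,I_L$ of kept intervals such that $p\in B(I_1)$, $q\in B(I_L)$, and consecutive images intersect. Choose a shortest such sequence. Then non-consecutive images are disjoint, $p$ lies only in the first image, and $q$ lies only in the last.

Let $F_l=B(I_{l+1})$ for $l<L$, and $F_L=\{q\}$. Suppose $x_{l-1}\in B(I_l)$ has been defined, and either $l=1$ or $x_{l-1}\in B(I_{l-1})$. Then $x_{l-1}\notin F_l$. Choose a shortest subinterval of $I_l$ that has one end mapped to $x_{l-1}$ and the other mapped into $F_l$. Let $\gamma_l$ be the corresponding piece started from $x_{l-1}$, and let $x_l$ be its last point. This piece visits $x_{l-1}$ only at its beginning, and $F_l$ only at its end. So (a) and (b) hold.

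For $l<L$, compare the time at which $\gamma_l$ ends with the time at which $\gamma_{l+1}$ begins. If they differ, then the two time intervals are disjoint, and $x_l$ is visited twice during $T$. If they agree, this time is a point of the division, so it is simple, and the two pieces merge into one. In both cases (c) follows from (i). After these mergers we have (d). $\Box$

\vskip 2mm
We need the following version of Menger's theorem, due to G.\ N\"obeling \cite{N}; see also G.\ T.\ Whyburn \cite{W}. \emph{Let $F$ and $F'$ be disjoint closed subsets of a locally connected metric continuum $P$. Suppose that for every set $S$ of fewer than $n$ points, some connected subset of $P\sem S$ meets both $F$ and $F'$. Then $P$ contains $n$ pairwise disjoint arcs from $F$ to $F'$.}

\begin{Lemma}
Let $\alpha_1,\dots,\alpha_n$ be pairwise transversal routes, where $\alpha_i$ runs from $p_i$ to $c_i$. Then for some permutation $\sigma$, their union contains pairwise disjoint arcs from $p_i$ to $c_{\sigma(i)}$, $1\le i\le n$.
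\end{Lemma}
{\bf Proof.} By treating its components separately, we may assume that $P=\bigcup\alpha_i$ is connected. As a finite union of curves, it is then a locally connected continuum. The $2n$ end points are distinct. Let $S$ have fewer than $n$ points. Then some $\alpha_i$ has the property that every point of $S\cap\alpha_i$ also lies on another route. In particular, $p_i,c_i\notin S$.

Let $x\in S\cap\alpha_i$. Since there are no triple points, $\alpha_i$ passes through $x$ once, and the arms at $x$ do not contain $x$. By Lemma 3.1, for small $\eta$ the four $\eta$-arms at $x$ lie in $P\sem S$. By Lemma 2.1 their union is connected. It meets $\alpha_i$ just before and just after $x$. Adding these unions to $\alpha_i\sem S$, we get a connected subset of $P\sem S$ that contains $p_i$ and $c_i$. Now apply Menger's theorem with $F=\{p_1,\dots,p_n\}$ and $F'=\{c_1,\dots,c_n\}$. $\Box$

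\subsection{Separating two routes}
Lemma 3.3 gives no control of the permutation. The following structure will correct it.

\begin{Definition}
Let $I$ and $J$ be disjoint compact intervals. A switch in $(I,J)$ is a pair of non-degenerate compact intervals $I'\subset\inn I$ and $J'\subset\inn J$ such that $Q=B(I'\cup J')$ has the following properties.\\
(a) $B$ visits $Q$ only at times in $\inn I\cup\inn J$.\\
(b) Let $N_1,\dots,N_4$ be the components of $(I\cup J)\sem\inn(I'\cup J')$, and choose any $c_i\in B(N_i)\cap Q$. Whenever $\{i,j,k,l\}=\{1,2,3,4\}$, there are two disjoint continua in $Q$, one containing $c_i$ and $c_j$, and the other containing $c_k$ and $c_l$.
\end{Definition}

\begin{Proposition}
Almost surely, if $I$ and $J$ are any disjoint compact intervals such that $B(\inn I)$ meets $B(\inn J)$, then there is a switch in $(I,J)$.
\end{Proposition}

This proposition is proved in Section 5.

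\begin{Proposition}
If $\alpha$ and $\beta$ are transversal routes, then there are disjoint routes $\alpha'$ and $\beta'$, with the same end points as $\alpha$ and $\beta$, respectively, such that $T(\alpha')\cup T(\beta')\subset T(\alpha)\cup T(\beta)$.
\end{Proposition}
{\bf Proof.} We may assume that $\alpha$ meets $\beta$. By Lemma 3.1 and Proposition 3.1, there are compact intervals $I\subset\inn T(\alpha)$ and $J\subset\inn T(\beta)$, and a switch $(I',J')$ in $(I,J)$. Let $p_1,p_2$ be the end points of $\alpha$, and $p_3,p_4$ those of $\beta$. By property (a) they are not in $Q$.

Deleting the times in $\inn(I'\cup J')$ cuts $\alpha$ and $\beta$ into four curves. Let $\alpha_i$ be the one that contains $p_i$, run from $p_i$ until it first hits $Q$, at a point $c_i$. Label the $N_i$ accordingly. By property (a), $c_i\in B(N_i)$. By property (b), the $c_i$ are distinct. Since $\alpha_i\cap Q=\{c_i\}$, the $\alpha_i$ are pairwise transversal routes.

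Lemma 3.3 gives disjoint arcs in $\bigcup\alpha_i$ from $p_i$ to $c_{\sigma(i)}$. Each of them meets $Q$ only at its last point. By property (b), we can join $c_{\sigma(1)}$ to $c_{\sigma(2)}$, and $c_{\sigma(3)}$ to $c_{\sigma(4)}$, by disjoint continua in $Q$. So $\alpha\cup\beta$ contains two disjoint continua, one through $p_1$ and $p_2$, and the other through $p_3$ and $p_4$. Apply Lemma 3.2 to each of them, with $T=T(\alpha)\cup T(\beta)$ and with $\delta$ less than half of the distance between them. $\Box$

\subsection{Proof of Theorem 1.2}
\begin{Proposition}
Let $\alpha_1,\dots,\alpha_m$ be pairwise transversal routes, and $T=\bigcup T(\alpha_j)$. Then there are pairwise disjoint routes $\beta_1,\dots,\beta_m$ such that $\beta_j$ has the same end points as $\alpha_j$, and $T(\beta_j)\subset T$.
\end{Proposition}
{\bf Proof.} We use induction on $m$. The case $m=1$ is trivial. Let $\beta_1,\dots,\beta_{m-1}$ be the routes obtained from $\alpha_1,\dots,\alpha_{m-1}$. Each of them is transversal to $\alpha_m$.

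Apply Lemma 3.2 to the continuum $\alpha_m$, its end points, and the time set $T(\alpha_m)$. We choose $\delta$ so small that each of the pieces $\gamma_1,\dots,\gamma_L$ meets at most one $\beta_j$. By transversality and Lemma 3.2(c), none of $x_0,\dots,x_L$ lies on any $\beta_j$.

We claim that for $0\le l\le L$ there are a continuum $A_l\subset B(T)$ containing $x_0$ and $x_l$, and routes $\beta^l_j$ with the same end points as $\beta_j$, $1\le j<m$, such that $A_l,\beta_1^l,\dots,\beta^l_{m-1}$ are pairwise disjoint, and
\begin{equation}
T(\beta^l_j)\subset T(\beta_j)\cup T(\gamma_1)\cup\dots\cup T(\gamma_l).
\end{equation}
For $l=0$, take $A_0=\{x_0\}$ and $\beta_j^0=\beta_j$. Suppose the claim holds for $l-1$. If $x_l\in A_{l-1}$, nothing needs to be changed. Otherwise, let $\gamma$ be the part of $\gamma_l$ from its last visit to $A_{l-1}$ onward. Then $\gamma$ is a route from some point $y$ to $x_l$, and $\gamma\cap A_{l-1}=\{y\}$.

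The only point that $\gamma_l$ can share with the earlier pieces is $x_{l-1}$. This point belongs to $A_{l-1}$, so it lies on no $\beta_j^{l-1}$. By (3.1), $\gamma$ can meet $\beta_j^{l-1}$ only if $\gamma_l$ meets $\beta_j$. Thus $\gamma$ meets at most one of the routes $\beta_j^{l-1}$. If it meets none, let $A_l=A_{l-1}\cup\gamma$ and keep the routes.

Now suppose that $\gamma$ meets $\beta=\beta_j^{l-1}$. We check that they are transversal. By (3.1), a time in $T(\gamma)\cap T(\beta)$ would be mapped to $x_{l-1}$, which is not on $\beta$. So there is no such time. The end points of $\beta$ are not on $\alpha_m$. The point $y$ is in $A_{l-1}$, so it is not on $\beta$. Finally, $x_l$ lies neither on $\beta_j$ nor on an earlier piece, so it is not on $\beta$.

Let $\gamma'$ and $\beta'$ be the disjoint routes given by Proposition 3.2. Set $A_l=A_{l-1}\cup\gamma'$ and $\beta_j^l=\beta'$, and keep the other routes. Both $\gamma'$ and $\beta'$ lie in $\gamma\cup\beta$. This set avoids the other routes, and it meets $A_{l-1}$ only at $y$. Since $y\in\gamma'$, we have $y\notin\beta'$. So the required sets are disjoint, and (3.1) holds. The claim is proved.

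The continuum $A_L$ contains the end points of $\alpha_m$, and has positive distance from the routes $\beta_j^L$. Lemma 3.2, applied to $A_L$ and $T$ with a small $\delta$, gives the last route. $\Box$

\vskip 2mm
\noindent{\bf Proof of Theorem 1.2.} Since $a_j$ and $b_j$ are simple times, the restrictions of $B$ to the intervals $[a_j,b_j]$ are pairwise transversal routes. Apply Proposition 3.3, and recall that a curve with distinct end points contains a Jordan arc between them. $\Box$

\section{Construction of the arc}
Call a non-empty compact set $K\subset(0,1)$ \emph{admissible} if for every $\delta>0$ it is covered by the interiors of finitely many pairwise disjoint isolated intervals of length less than $\delta$. A non-empty compact subset of an admissible set is admissible.

\begin{Proposition}
Almost surely, for every admissible $K$ there is a continuous one-to-one map $\Gamma:[0,1]\to B[0,1]$ that agrees with $B$ on $K\cup\{0,1\}$.
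\end{Proposition}
{\bf Proof.} We first define blocks. The only block of level $0$ is $[0,1]$. The blocks of level $n\ge1$ are finitely many disjoint isolated intervals of length less than $1/n$, each meeting $K$, whose interiors cover $K$. We choose them so short that each lies in the interior of a block of level $n-1$. We call it a \emph{child} of that block. The \emph{gaps} of a block $H$ are the components of what remains of $H$ when the interiors of its children are removed. They are disjoint non-degenerate compact intervals with simple end points. Every point of $[0,1]\sem K$ lies in a gap of some block, and no point of $K$ does.

For each block $H$, apply Theorem 1.2 to the gaps of $H$. On a gap $[a,b]$, let $\Gamma$ be a one-to-one parametrization of the resulting arc from $B(a)$ to $B(b)$. On $K$, let $\Gamma=B$. Gaps of different blocks share at most an end point, at which both definitions agree with $B$. So $\Gamma$ is well defined, and $\Gamma(H)\subset B(H)$ for every block $H$.

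Let $\Gamma_n$ be equal to $B$ on the blocks of level $n$, and to $\Gamma$ elsewhere. Then $\Gamma_n$ is continuous, and $|\Gamma_n-\Gamma|$ is bounded by the largest diameter of the image under $B$ of a block of level $n$. This tends to $0$, so $\Gamma$ is continuous.

Let $a$ be an end point of a block $H$. Since $a$ is simple, $B(a)$ is not in the image of any child of $H$. The arcs for the gaps of $H$ are disjoint, so on $H$ the map $\Gamma$ takes the value $B(a)$ only at $a$. Therefore
\begin{equation}
\Gamma(\inn H)\subset B(\inn H).
\end{equation}

Now let $s\ne t$, and let $H$ be the smallest block that contains both. If both lie in gaps of $H$, then $\Gamma(s)\ne\Gamma(t)$ by construction. Otherwise we may assume that $s\in\inn H'$ for a child $H'$ of $H$. Then $t$ lies in a gap of $H$ or in another child, so $\Gamma(t)\in B(H\sem\inn H')$. Since $H'$ is isolated, this set is disjoint from $B(\inn H')$, which contains $\Gamma(s)$ by (4.1). So $\Gamma$ is one-to-one. $\Box$

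\vskip 2mm
\noindent{\bf Proof of Theorem 1.1.} Let $0<\eps<1$. By Lemma 2.2 and the Vitali covering theorem, for each $n\ge 1$ there are finitely many disjoint isolated intervals in $(0,1)$, each shorter than $1/n$, with total length greater than $1-\eps2^{-n-1}$. Let $U_n$ be the union of their interiors. Then $\bigcap U_n$ has measure at least $1-\eps/2$, so it contains a compact set $K$ of measure greater than $1-\eps$. This set is admissible, and Proposition 4.1 applies. $\Box$

\vskip 2mm
\noindent{\bf Proof of Corollary 1.1.} With $K$ as above, cover $[0,1]\sem K$ by countably many intervals with rational end points and total length less than $\eps$. Their images cover $B[0,1]\sem\Gamma[0,1]$, which therefore has $\mathcal H$-measure at most $c_0\eps$. A subset of $B[0,1]$ with positive $\mathcal H$-measure has dimension $2$. $\Box$

\vskip 2mm
\noindent{\bf Proof of Corollary 1.2.} Every arc in question has dimension in $[p_*,2]$. By \cite{S26} and scaling, a.s.\ for all rational $u<v$ the set $B[u,v]$ contains a curve of dimension $p_*$ from $B(u)$ to $B(v)$. The same then holds for all real $u<v$: take rationals $q_k$, $k\in\Z$, increasing from $u$ to $v$, and concatenate the curves for the intervals $[q_k,q_{k+1}]$. Hence every route contains an arc of dimension at most $p_*$ between its end points. So the arcs in Theorem 1.2 may be chosen to have dimension at most $p_*$.

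Let $d\in[p_*,2]$. An admissible set of positive measure has a compact subset $K'$ of dimension $d/2$. Apply Proposition 4.1 to $K'$, with the above choice of arcs. Then $\Gamma[0,1]$ is the union of $B(K')$ and countably many sets of dimension at most $p_*$. Kaufman's theorem (see \cite[Chapter 9]{MP}) says that a.s.\ $\dim B(A)=2\dim A$ for all sets of times $A$. So $\Gamma[0,1]$ has dimension $d$. $\Box$

\section{Existence of switches}
It remains to prove Proposition 3.1. We first describe a pattern that produces a switch. It has a positive chance to appear in any ball that the path enters a bounded number of times. We then show that every point lies in such balls at many scales, and finish with a zero-one argument.

The \emph{excursions} at $(z,r)$ are the successive parts of $B$ from a hitting time of $\lin{D(z,r)}$ to the next hitting time of $\pa D(z,4r)$. Their number $N(z,r)$ is finite by transience.

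\subsection{A tetrahedral pattern}
Let $v_1,\dots,v_4$ be the vertices of a regular tetrahedron centered at $0$, with $|v_i|=1/4$. Let $V_i=D(v_i,1/10)$ and $\Omega=\{x:|x|>1/2\}$. For $i\ne j$, let $U_{ij}=U_{ji}$ be a thin neighborhood of the segment $[v_i,v_j]\sem(D(v_i,1/20)\cup D(v_j,1/20))$. Let $R_i$ be a thin neighborhood of the segment $[\frac65v_i,3v_i]$. We take these neighborhoods so thin that, among the fifteen connected open sets just defined, the only pairs that intersect are
\begin{equation}
\{V_i,U_{ij}\},\qquad\{V_i,R_i\},\qquad\{R_i,\Omega\}.
\end{equation}
We say that a path \emph{follows} a list of sets if it can be cut into consecutive non-degenerate parts that lie in these sets, in the given order. Consider the two lists
\begin{gather*}
\Omega,\ R_1,\ V_1,\ U_{12},\ V_2,\ U_{23},\ V_3,\ U_{34},\ V_4,\ R_4,\ \Omega;\\
\Omega,\ R_3,\ V_3,\ U_{13},\ V_1,\ U_{14},\ V_4,\ U_{24},\ V_2,\ R_2,\ \Omega.
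\end{gather*}
Together they use each edge of the tetrahedron once. A finite family of paths, two of which are distinguished, \emph{forms the pattern} if the distinguished paths follow these two lists, their parts assigned to $V_i$ intersect for each $i$, and all the other paths stay in $\Omega$. For excursions at $(z,r)$ we use the same term after applying the map $x\mapsto(x-z)/r$.

\begin{Lemma}
Let $I$ and $J$ be disjoint compact intervals. Suppose that the excursions at $(z,r)$ all take place during $\inn I\cup\inn J$, and that they form the pattern, with one distinguished excursion in $I$ and the other in $J$. Then there is a switch in $(I,J)$.
\end{Lemma}
{\bf Proof.} We may assume that $z=0$ and $r=1$. Let $I'$ and $J'$ be the time intervals taken up by the seven middle parts of the two distinguished excursions. Since $Q\subset D(0,1/2)$, property (a) of a switch holds.

Let $C_i\subset V_i$ be the union of the two parts assigned to $V_i$. It is a continuum. Outside the distinguished excursions, the path stays in $\Omega$. So we may label the four intervals $N_i$ in such a way that $B(N_i)\subset\Omega\cup R_i$. By (5.1), $B(N_i)\cap Q\subset C_i$. The union of $C_i$, $C_j$ and the part assigned to $U_{ij}$ is a continuum in $Q\cap(V_i\cup U_{ij}\cup V_j)$. By (5.1) again, the continua for two opposite edges are disjoint. This is property (b). $\Box$

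\begin{Lemma}
For every $M\ge2$ there is $q>0$ with the following property. Take at most $M$ independent Brownian motions, two of them distinguished. Let each be started from a given point of $\pa D(0,1)$, stopped on $\pa D(0,4)$, and conditioned to end at a given point. Then they form the pattern with probability at least $q$.
\end{Lemma}
{\bf Proof.} Up to the hitting time of $\pa D(0,2)$, the law of a conditioned path has a density with respect to that of an unconditioned one. This density is a ratio of Poisson kernels, and is bounded below by a positive constant. From $\pa D(0,2)$, the conditioned path stays in $\Omega$ with a probability that is positive and continuous in its two end points, and so is bounded below. It therefore suffices to consider unconditioned paths stopped on $\pa D(0,2)$. Such a path stays in $\Omega$ with probability $2/3$.

The first distinguished path follows the first list with positive probability, because the sets are open and connected, and consecutive ones intersect. Condition on such a path. By (ii), its part assigned to $V_i$ is a non-polar compact subset of $V_i$. A Brownian motion started anywhere in $V_i$ hits this part before leaving $V_i$ with positive probability. By the strong Markov property, with positive probability the second distinguished path follows the second list and makes the four required intersections.

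Finally, adding an initial part in $\Omega$ to a path preserves the pattern. So we may first run the two paths until they leave the shell $\{3/4<|x|<3/2\}$. Harnack's inequality in this shell then gives a lower bound that is uniform in the starting points. $\Box$

\subsection{Balls with few excursions}
For $x\in\R^3$, let $z_k(x)$ be a point of $2^{-k-1}\Z^3$ nearest to $x$. Then $|z_k(x)-x|<0.44\cdot2^{-k}$. The next lemma is in the spirit of the bounds on consistently thick points in \cite{DPRZ}.

\begin{Lemma}
There is a constant $M$ such that for every bounded set $O$, almost surely the following holds for all large $n$. For every $x\in O$, at least half of the integers $k\in(n,2n]$ satisfy $N(z_k(x),2^{-k})\le M$.
\end{Lemma}
{\bf Proof.} Choose at most $C\,64^n$ points $y\ne0$ such that each $x\in O$ is within $2^{-2n}/20$ of one of them. For such $x$ and $y$, and $k\le 2n$, we have $|z_k(x)-y|\le 2^{-k-1}$. Let $S_k=\pa D(y,\frac32 2^{-k})$, $k\in\Z$. Then every excursion at $(z_k(x),2^{-k})$ crosses from $S_k$ to $S_{k-1}$.

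The indices of the successive distinct spheres visited by $B$ form a random walk on $\Z$, with steps $+1$ and $-1$ of probabilities $1/3$ and $2/3$. If the conclusion fails for $x$, then this walk makes more than $Mn/2$ steps from sites in $(n,2n]$. So for some $m\ge Mn/2-1$, it is in $(n,2n]$ exactly $m$ steps after its first visit there. If $Y_m$ is the sum of $m$ steps, then
$$\PP[Y_m>-n]\le 2^{n/2}\,\EE[2^{Y_m/2}]=2^{n/2}(2\sqrt2/3)^m.$$
Summing over $m$ and $y$, we see that the conclusion fails with probability at most $C'2^{13n/2}(2\sqrt2/3)^{Mn/2}$. This is summable in $n$ if $M$ is large, and the Borel--Cantelli lemma applies. $\Box$

\subsection{Forgetting the excursions}
Fix an open ball $O$. For $r=2^{-k}$, divide the lattice $\frac r2\Z^3$ into the $17^3$ cosets of $\frac{17r}2\Z^3$. For one of these cosets, let $Z$ be the set of its points $z$ such that $\lin{D(z,4r)}\subset O\sem\{0\}$. These closed balls are disjoint. Remove from $B$ all the excursions at $(z,r)$, $z\in Z$. Let $\G$ be the $\sigma$-algebra generated by the sequence of remaining parts, each with its clock restarted from $0$.

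The number, the order and the end points of the removed excursions are $\G$-measurable. By the strong Markov property, given $\G$ these excursions are independent Brownian motions conditioned on their end points.

\begin{Lemma}
For every event $E$ determined by $B$, we have $\PP[E|\G]\to{\bf 1}_E$ in $L^1$ as $r\to0$, for any choice of the cosets.
\end{Lemma}
{\bf Proof.} Let $\tau_i$ be the duration of the $i$-th removed excursion, or $0$ if there is none. Then $\EE[\tau_i^2]\le Cr^4$. The $\tau_i$ are independent given $\G$, so Doob's inequality gives
\begin{equation}
\EE\Big[\max_{l\le r^{-3}}\Big(\sum_{i\le l}(\tau_i-\EE[\tau_i|\G])\Big)^2\Big]\le C'r.
\end{equation}
Each excursion has diameter at least $3r$. By L\'evy's modulus of continuity, with probability tending to $1$, fewer than $r^{-3}$ of them begin before any fixed time.

Let $B^r$ be obtained from $B$ by replacing the $i$-th excursion with a linear motion between its end points, of duration $\EE[\tau_i|\G]$. Then $B^r$ is $\G$-measurable. It is within $8r$ of a time-change of $B$, and this time-change is controlled by (5.2). So $B^r\to B$ locally uniformly, in probability. It follows that $\EE[f(B)|\G]\to f(B)$ in $L^1$ for every bounded continuous function $f$ of the path. Such functions are dense in $L^1$. $\Box$

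\subsection{Proof of Proposition 3.1}
Let $O$ and $O'$ be concentric open balls with rational center and radii, with $\lin O\subset O'$. The \emph{passages} are the successive parts of $B$ from a hitting time of $\lin O$ to the next hitting time of $\pa O'$. Fix $i\ne j$. For $r=2^{-k}$ and $z\in\frac r2\Z^3$, call $(z,r)$ \emph{successful} if $\lin{D(z,4r)}\subset O$, and the excursions at $(z,r)$ form the pattern, with one distinguished excursion in the $i$-th passage and the other in the $j$-th. Let $E$ be the event that these two passages exist and have a common point in $O$, but no $(z,r)$ is successful. We first show that $\PP[E]=0$.

Let $M$ be given by Lemma 5.3, and $q$ by Lemma 5.2. For a scale $r$ and a coset, let $G$ be the event that for some $z\in Z$ we have $N(z,r)\le M$, and each of the two passages contains an excursion at $(z,r)$. The removed excursions stay in $O$, so $\G$ determines the passage to which each of them belongs. Thus $G\in\G$. By Lemma 5.2, $\PP[E|\G]\le1-q$ on $G$. Therefore
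$$q\,\PP[E\cap G]\le\EE\big[{\bf 1}_E(1-\PP[E|\G])\big],$$
which tends to $0$ with $r$ by Lemma 5.4. Let $G_k$ be the union of the events $G$ over the $17^3$ cosets at scale $2^{-k}$. Then $\PP[E\cap G_k]\to0$.

On the other hand, suppose that $E$ occurs, and let $x\in O$ be a common point of the two passages. Since the time $0$ is simple, $x\ne0$. For large $k$, the closed ball of radius $4\cdot2^{-k}$ about $z_k(x)$ lies in $O\sem\{0\}$, and each of the two passages contains an excursion at $(z_k(x),2^{-k})$. By Lemma 5.3, for all large $n$ the event $G_k$ occurs for at least half of the $k\in(n,2n]$. Fatou's lemma now gives
$$\frac12\PP[E]\le\liminf_{n\to\infty}\frac1n\sum_{k=n+1}^{2n}\PP[E\cap G_k]=0.$$

So a.s.\ $E$ fails for all the countably many choices of $O$, $O'$, $i$ and $j$. Let $I$ and $J$ be disjoint compact intervals, and suppose $x=B(s)=B(t)$ with $s\in\inn I$ and $t\in\inn J$. Since $B$ is transient and has no triple points, we can choose $O$ and $O'$ so that $x\in O$, and $B$ visits $\lin{O'}$ only during $\inn I\cup\inn J$. The passage that contains $s$ then takes place in $\inn I$, and the passage that contains $t$ takes place in $\inn J$. They have the common point $x\in O$, so some $(z,r)$ is successful for them. By Lemma 5.1, there is a switch in $(I,J)$. $\Box$

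\end{document}
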